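\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amsmath,mathrsfs,amssymb}
\usepackage{tabularx}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}{Definition}[section]
\newtheorem{examp}{Example}[section]

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Sp{\mathbb{S}}
\def\Hy{\mathbb{H}}
\def\Sym{\mathrm{Sym}_S}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Coning and Finite Flexes beyond Regular Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schulze and Whiteley proved that symmetric finite flexes transfer among $\E^d$, cones in $\E^{d+1}$, $\Sp^d$ and $\Hy^d$ at symmetry-regular configurations. This can leave out a hypersurface of configurations. We prove that the transfer holds outside a set of codimension two whenever the point group fixes a non-zero vector, and in particular for frameworks without symmetry. For the other groups, only the transfer out of $\E^d$ can fail in codimension one, and sometimes it does. Codimension two cannot be improved for any group in any dimension $d\geq2$.

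The theorem follows from a sharp comparison of Euclidean and spherical degrees of freedom in projectively invariant families, such as those defined by flatness. We also determine what can happen at an arbitrary configuration: every semialgebraic set of Cayley--Klein metrics, taken up to scale, is the set of metrics in which some framework is flexible.
\end{abstract}

\section{Introduction}

A projective configuration of joints and bars can be measured in Euclidean space $\E^d$, on the sphere $\Sp^d$, or in hyperbolic space $\Hy^d$. Its infinitesimal flexes do not depend on this choice \cite{Pog,WWcones,SalWW,Izm}, but its finite flexes do.

Schulze and Whiteley \cite[Theorems 4.2 and 5.5]{SW} used coning to show that finite flexes preserving a point group $S$ transfer at $S$-regular configurations, where the orbit rigidity matrix has maximal rank. At such configurations finite and infinitesimal flexibility agree \cite{AR,Sch}. They showed with a realization of $K_{4,4}$ that some hypothesis is needed. They asked when finite flexes transfer in general, and they proposed varieties defined by flatness (prescribed sets of joints being collinear, coplanar, and so on) as candidates.

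The first-order transfer has since been extended to joints on the equator and to incidental symmetry \cite{EJNSTW,CNSW}. There are also transfer theorems for generic global rigidity \cite{CW,GT} and for super stability \cite{CGT}, and an inequality between generic Euclidean and spherical realization numbers \cite{DG}. To our knowledge, the general transfer results for finite flexes have remained those which follow from a rigidity matrix of maximal rank.

In this paper we leave the regular configurations. In \S3 we write the finite motions in all of the geometries as one quadratic system, in which the metric occurs linearly. In \S4 we use this to compare the geometries on any projectively invariant family $A$ of configurations. Let $\delta$ be the dimension of the subspace of $\E^d$ fixed by $S$, so that $\delta=d$ when there is no symmetry. Generically, $\Sp^d$ and $\Hy^d$ give the same number of degrees of freedom within $A$. The space $\E^d$ gives at least as many, and at most $\codim A/(\delta+1)$ more. This bound is sharp for every $S$. For flatness varieties, flexes therefore transfer generically between $\Sp^d$ and $\Hy^d$, and from these to $\E^d$. We show that the remaining direction can fail.

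Applying the bound to the hypersurfaces of non-regular configurations gives our main result, Theorem~\ref{thm:main}: if $\delta\geq1$, the full transfer of finite flexes holds outside a set of codimension two. Here the flexes are not required to stay in any family.

In \S5 we show that this is optimal, and that no transfer principle holds at all configurations. The set of metrics in which a framework flexes can be any semialgebraic set closed under scaling. For instance, all projective images of a framework can be flexible while all of its cones are rigid, and the reverse can also happen. The idea of computing with linkages goes back to Kempe, and there are universality theorems in the plane \cite{KM} and in other geometries \cite{Kou}. Those theorems fix the metric and choose the bar lengths to suit it. Here one configuration must serve for all metrics at once, which needs a different construction.

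\subsection{Overview table}

In Table~\ref{tab}, the name of a space stands for the existence of a symmetry-preserving finite flex in that space. A cone in $\E^{d+1}$ behaves as the corresponding framework in $\Sp^d$.

\begin{table}[h!]
\begin{tabularx}{\textwidth}{|X|X|l|}
\hline
Configurations & Transfer & Reference\\
\hline\hline
$S$-regular & $\E^d\Leftrightarrow\Sp^d\Leftrightarrow\Hy^d$ & \cite{SW}\\
\hline
outside codimension two, $\delta\geq1$ & $\E^d\Leftrightarrow\Sp^d\Leftrightarrow\Hy^d$ & Thm.~\ref{thm:main}\\
\hline
outside codimension two, $\delta=0$ & $\E^d\Leftarrow\Sp^d\Leftrightarrow\Hy^d$ & Thm.~\ref{thm:main}\\
\hline
generic in a projective family $A$, for flexes within $A$ & $\E^d\Leftarrow\Sp^d\Leftrightarrow\Hy^d$; all equivalent if $\codim A\leq\delta$ & Thm.~\ref{thm:family}\\
\hline
arbitrary, with one independent infinitesimal flex & from infinitely many curvatures to all curvatures & Prop.~\ref{prop:one}\\
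\hline
arbitrary, with two independent infinitesimal flexes & none: any semialgebraic pattern occurs & Thm.~\ref{thm:univ}\\
\hline
\end{tabularx}
\caption{Transfer of finite flexes.}
\label{tab}
\end{table}

\section{Background}

\subsection{Symmetric frameworks and projective maps}

Throughout, $d\geq2$, $G$ is a simple graph on $\{1,\ldots,n\}$, and $S$ is a finite subgroup of $O(d)$ acting on $G$ by automorphisms. The symmetric configurations form the linear space
\[
P=\{p\in(\R^d)^n:\ \gamma p_i=p_{\gamma(i)}\text{ for all }i\text{ and all }\gamma\in S\}.
\]
We call $p$ \emph{proper} if its joints are distinct and affinely span $\R^d$. A \emph{framework} is a pair $(G,p)$ with $p\in P$ proper, and we assume that frameworks exist. Codimensions are taken in $P$.

For $y\in\R^d$ put $\bar y=(y,1)$, and let $\pi(y,z)=y/z$ for $z\neq0$. As in \cite{SW}, the group $S^*=\{\gamma\oplus1:\gamma\in S\}$ acts on $\R^{d+1}$. Its space $W$ of fixed vectors has dimension $\delta+1$. Among the $(d+1)\times(d+1)$ matrices commuting with $S^*$, let $\Sym$ be the space of symmetric ones, let $\tau$ be the dimension of the space of skew-symmetric ones, and let $\Gamma$ be the group of those with positive determinant. An element $g\in\Gamma$ acts rationally on $P$ by $(g\cdot p)_i=\pi(g\bar p_i)$. A subset of $P$ is \emph{invariant} if, along with $p$, it contains every $g\cdot p$ which is defined.

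We use standard facts on real algebraic and semialgebraic sets \cite{BCR}. A property holds at a \emph{generic} point of an irreducible algebraic set if it holds outside a strictly smaller algebraic set. The Zariski closure of an invariant set is invariant. So is each irreducible component $A$ of this closure, because the closure of $\Gamma\cdot A$ is irreducible and contains $A$.

\subsection{Cayley--Klein metrics}

We describe a metric by its dual quadratic form, so that the Euclidean case is included.

\begin{defin}\rm
A \emph{metric} is a matrix $C\in\Sym$ of one of two kinds.
\begin{enumerate}
\item[(a)] $C$ is \emph{curved} if it is invertible. Put $\langle a,b\rangle=a^TC^{-1}b$. A configuration $p$ is \emph{admissible} if all $\langle\bar p_i,\bar p_i\rangle$ are non-zero. The \emph{edge function} $f_C(p)$ has the coordinates
\[
\frac{\langle\bar p_i,\bar p_j\rangle}{\sqrt{|\langle\bar p_i,\bar p_i\rangle\langle\bar p_j,\bar p_j\rangle|}},\qquad \{i,j\}\in E(G).
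\]
\item[(b)] $C$ is \emph{flat} if $C=g(D\oplus0)g^T$, with $g\in\Gamma$ and $D$ an invertible $d\times d$ matrix. Then $p$ is \emph{admissible} if $q=g^{-1}\cdot p$ is defined, and $f_C(p)$ has the coordinates $(q_i-q_j)^TD^{-1}(q_i-q_j)$. Another choice of $g$ and $D$ changes $f_C$ only by a constant factor.
\end{enumerate}
\end{defin}

The standard examples are $C_\kappa=\diag(1,\ldots,1,\kappa)$, of curvature $\kappa$. The metric $C_0$ gives $\E^d$, the metric $C_1=I$ gives $\Sp^d$ by central projection, and $C_{-1}$ gives $\Hy^d$ inside the unit ball and de Sitter space outside it. For curved $C$, motions preserving $f_C$ are the motions of the cone with joints $\bar p_i$ and a fixed cone joint at the origin of $(\R^{d+1},\langle\,,\rangle)$. Sliding orbits of joints along their rays does not affect these motions. For trivial $S$, every Euclidean cone over $p$ with cone joint outside $\E^d$ is described by a positive definite $C$, and every projective image of $p$ by a flat $C$.

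An admissible framework $(G,p)$ is \emph{flexible for $C$} if there is a path in $P$, starting at $p$, along which $f_C$ is constant but the edge function of the complete graph $K_n$ is not. Otherwise it is \emph{rigid for $C$}. Thus flexes always preserve the chosen group $S$, which may be trivial.

\section{Coning in all metrics at once}

\subsection{The cone equations}

Let $U$ be the space of $u\in(\R^{d+1})^n$ with $(\gamma\oplus1)u_i=u_{\gamma(i)}$ for all $i$ and $\gamma$. The \emph{cone equations} of $(G,p)$ are
\begin{equation}\label{eq:cone}
E_{ij}:=u_i\cdot\bar p_j+u_j\cdot\bar p_i+u_i^TCu_j=0\qquad(i=j\text{ or }\{i,j\}\in E(G)).
\end{equation}
Their linear parts do not involve $C$. We write $K(p)\subseteq U$ for the common kernel of these linear parts. This is the known projective form of the infinitesimal motions \cite{SalWW,Izm}.

Suppose that $p'=g\cdot p$, so that $\bar p'_i=\lambda_ig\bar p_i$ with $\lambda_i\neq0$. The substitution
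\begin{equation}\label{eq:change}
C'=gCg^T,\qquad u_i'=\lambda_ig^{-T}u_i
\end{equation}
multiplies $E_{ij}$ by $\lambda_i\lambda_j$, and it gives $\bar p_i'+C'u_i'=\lambda_ig(\bar p_i+Cu_i)$. In particular, $K(p')\cong K(p)$.

\begin{prop}\label{prop:cone}
Let $(G,p)$ be admissible for a metric $C$. The map $u\mapsto q$ with $q_i=\pi(\bar p_i+Cu_i)$ is a local analytic diffeomorphism from $\{u\in U:E_{ii}=0\text{ for all }i\}$ at $0$ to $P$ at $p$. Under this map, $E_{ij}$ is a non-zero constant multiple of the $\{i,j\}$-coordinate of $f_C(q)-f_C(p)$.
\end{prop}
\textbf{Proof.} All the maps involved are equivariant, so we may ignore the symmetry and restrict to fixed points afterwards.

If $C$ is curved, put $w_i=\bar p_i+Cu_i$. Then $E_{ij}=\langle w_i,w_j\rangle-\langle\bar p_i,\bar p_j\rangle$. Both claims follow, since $\pi$ is a local diffeomorphism on the quadric $\langle w,w\rangle=\langle\bar p_i,\bar p_i\rangle\neq0$.

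If $C$ is flat, we may assume by (\ref{eq:change}) that $C=D\oplus0$. Write $u_i=(v_i,z_i)$. Then $q_i=p_i+Dv_i$, and $E_{ii}=0$ determines $z_i$ from $v_i$. Moreover,
\[
E_{ii}+E_{jj}-2E_{ij}=2(v_i-v_j)\cdot(p_i-p_j)+(v_i-v_j)^TD(v_i-v_j)
\]
is the change in the squared length of $\{i,j\}$. $\square$

\medskip
The differential of this map identifies $K(p)$ with $\ker df_C(p)$. Since the $\bar p_i$ span $\R^{d+1}$, the kernel for the complete graph is
\[
K_0(p)=\{(B\bar p_i)_i:\ B\text{ skew-symmetric and commuting with }S^*\},
\]
of dimension $\tau$. So $k(p):=\dim K(p)-\tau$ counts the independent non-trivial symmetric infinitesimal flexes. The framework is $S$-regular when $k(p)$ is as small as possible.

The edge function of $K_n$ has constant rank near $p$, and $f_C$ factors through it. Hence the fibre of $f_C$ through $p$ is locally the product of a $\tau$-dimensional manifold of congruent configurations and the intersection of the fibre with any transversal slice. We define the \emph{mobility}, or number of finite degrees of freedom, by the local dimension
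\[
m_C(p)=\dim_p f_C^{-1}(f_C(p))-\tau .
\]
By the curve selection lemma, $(G,p)$ is flexible for $C$ if and only if $m_C(p)>0$.

\subsection{Graded series}

Consider a power series in $x=(x_1,\ldots,x_r)$, without constant term, whose coefficients depend on a symmetric matrix $C$ and which converges near $0$ for each $C$. We call it \emph{graded} if its coefficients in degree $j$ are homogeneous polynomials of degree $j-1$ in $C$. Degrees and orders refer to $x$ unless stated otherwise, and $O(j)$ denotes terms of degree at least $j$.

The $E_{ij}$ are graded polynomials in $u$. Counting degrees shows that linear combinations and compositions of graded series are graded. If a graded system has invertible linear part in some of its variables, then the solution for these variables given by the implicit function theorem is graded, since it is computed degree by degree by repeated substitution.

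\section{Coning finite flexes}

\subsection{Transfer within projective families}

\begin{defin}\rm
A \emph{projective family} is an invariant irreducible real algebraic set $A\subseteq P$ which contains a proper configuration.
\end{defin}

The space $P$ is a projective family. So is any component of a variety defined by flatness conditions, provided that it contains a proper configuration.

Let $h$ be a homogeneous polynomial which does not vanish identically on $W$. Then $h(\bar p_i)\neq0$ for generic $p\in A$. Indeed, for $a\in W$ the matrix $ae_{d+1}^T$ commutes with $S^*$ and sends $\bar p_i$ to $a$, so $h(g\bar p_i)$ is a non-zero polynomial on $\Gamma$. Consequently a generic $p\in A$ is admissible for a given metric, and $g\cdot p$ is defined for a given $g$.

Let $k_A$ be the minimum of $k(p)$ over the proper $p\in A$. Let $A^\circ$ be the non-empty Zariski open set of proper, non-singular points of $A$ with $k(p)=k_A$. For $p\in A^\circ$ and any $C\in\Sym$, define
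\[
\Theta_p(C):K(p)\to P/T_pA,\qquad u\mapsto\big(d\pi_{\bar p_i}(Cu_i)\big)_i \bmod T_pA .
\]
This map depends \emph{linearly} on $C$. It vanishes on $K_0(p)$, since for $u_i=B\bar p_i$ we obtain the velocity of the path $(I+tCB)\cdot p$ in $A$. Therefore
\begin{equation}\label{eq:r}
r(C):=\max_{p\in A^\circ}\rank\Theta_p(C)\leq\min\{\codim A,\,k_A\}.
\end{equation}

For a metric $C$, call $p\in A^\circ$ \emph{$A$-regular for $C$} if it is admissible and $\rank\Theta_p(C)=r(C)$. These points form a non-empty Zariski open subset of $A$. By Proposition~\ref{prop:cone}, $\ker\Theta_p(C)$ is identified with the kernel of the differential of $f_C|_A$. Near an $A$-regular point, the fibre of $f_C|_A$ is thus a manifold of dimension $\tau+\mu_C(A)$, where
\[
\mu_C(A)=k_A-r(C).
\]
This is the generic number of finite degrees of freedom within $A$.

\begin{theorem}[Transfer within a family]\label{thm:family}
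Let $A$ be a projective family.
\begin{enumerate}
\item[(i)] $\mu_C(A)$ takes a single value $\mu^*(A)$ on all curved metrics, and a single value $\mu^0(A)$ on all flat metrics;
\item[(ii)] these values satisfy
\[
0\leq\mu^0(A)-\mu^*(A)\leq\frac{\min\{\codim A,\,k_A\}}{\delta+1}.
\]
\end{enumerate}
In particular, they are equal if $\codim A\leq\delta$ or $k_A\leq\delta$.
\end{theorem}
\textbf{Proof.} (i) By (\ref{eq:change}) and the invariance of $A$, the maps $\Theta_p(C)$ and $\Theta_{g\cdot p}(gCg^T)$ have the same rank. Taking $p$ generic gives $r(gCg^T)=r(C)$.

Let $r^*$ be the maximum of $r$ on $\Sym$. Since each $\Theta_p$ is linear in $C$, this maximum is attained on a dense subset of $\Sym$. If $C$ is invertible, then $g\mapsto gCg^T$ is a submersion at $g=I$: its differential sends $\frac12YC^{-1}$ to $Y$, for any $Y\in\Sym$. So the orbit of $C$ meets the dense subset, and $r(C)=r^*$. The same argument in the subspace of matrices $D\oplus0$, with $g$ of the form $h\oplus1$, shows that $r$ takes a single value $r^0\leq r^*$ on the flat metrics.

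(ii) Put $e=r^*-r^0=\mu^0(A)-\mu^*(A)\geq0$. Fix an orthonormal basis of $W$. For $c=(c_0,\ldots,c_\delta)$, let $C(c)\in\Sym$ act as $\diag(c)$ on $W$ and as the identity on $W^\perp$. Choose $p\in A^\circ$ with $\rank\Theta_p(I)=r^*$, and an $r^*\times r^*$ minor $\Delta(c)$ of $\Theta_p(C(c))$ with $\Delta(1,\ldots,1)\neq0$. This is a non-zero polynomial of degree at most $r^*$.

If $c_j=0$ and the other entries of $c$ are non-zero, then $C(c)$ is flat, so the chosen submatrix has corank at least $e$. For square matrices $M_0,M_1$ with $M_0$ of corank at least $e$, the polynomial $\det(M_0+tM_1)$ is divisible by $t^e$. Hence $c_j^e$ divides $\Delta$ for every $j$. It follows that $(\delta+1)e\leq r^*$, and (\ref{eq:r}) completes the proof. $\square$

\medskip
For $A=P$ we have $\Theta_p=0$. Every admissible $S$-regular framework is then $A$-regular for every metric, and we recover the theorem of \cite{SW}.

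In the next two constructions we add bars while keeping $A$ fixed. Adding an orbit of edges lowers each of $\mu^0$ and $\mu^*$ by at most one. If $\mu^*>0$, then some orbit does lower $\mu^*$, since $\mu^*=0$ for the complete graph. So we can reach $\mu^*=0$ without decreasing $\mu^0-\mu^*$.

\begin{prop}[The bound is sharp]\label{prop:sharp}
For every $S$ and every $e\geq1$, there are a graph and a projective family $A$ with $\codim A=k_A=(\delta+1)e$, $\mu^*(A)=0$ and $\mu^0(A)=e$.
\end{prop}
\textbf{Proof.} A matrix $h\in SL_{d+1}(\R)$ with columns $w_0,\ldots,w_d$ gives a \emph{block}: the complete graph on the joints $\pi(w_0),\ldots,\pi(w_d),\pi(w_0+\cdots+w_d)$. These joints form a projective frame, so the map from $h$ to the block is a local diffeomorphism where it is defined. Take three blocks $h_1,h_2,h_3$ and their images under $S$, with $S$ acting freely. Impose the condition
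\begin{equation}\label{eq:sum}
\mathrm{pr}_W\big(w^{(1)}+w^{(2)}+w^{(3)}\big)=0,
\end{equation}
where $w^{(j)}$ is the first column of $h_j$ and $\mathrm{pr}_W$ is orthogonal projection. This defines a submanifold of codimension $\delta+1$, whose generic points give proper configurations. It is preserved by $h_j\mapsto(\det g)^{-1/(d+1)}gh_j$ for $g\in\Gamma$.

Take $e$ independent triples of this kind. Let $A$ be a component of maximal dimension of the Zariski closure of the resulting proper configurations. It is a projective family of codimension $(\delta+1)e$. We can choose one of our configurations which lies on no other component and is $A$-regular for $C_0$ and $C_1$. Near it, $A$ is described by the conditions (\ref{eq:sum}).

For $C\in\{C_0,C_1\}$, the infinitesimal motions are $\dot h_j=CB_jh_j$, with arbitrary skew-symmetric $B_j$. On these motions, the left side of (\ref{eq:sum}) has derivative $\mathrm{pr}_W\big(C\sum_jB_jw^{(j)}\big)$. Each $B_jw^{(j)}$ ranges over $(w^{(j)})^\perp$, and the $w^{(j)}$ are not parallel, so the sum ranges over $\R^{d+1}$. The derivative therefore has rank $\delta+1$ for $C_1$ and rank $\delta$ for $C_0$. Hence $\mu^0-\mu^*=e$.

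Now add bars until $\mu^*=0$ and $\mu^0\geq e$. Then $k_A=r^*\leq(\delta+1)e$, and Theorem~\ref{thm:family}(ii) forces both of these inequalities to be equalities. $\square$

\medskip
The strict inequality $\mu^0>\mu^*$ also occurs for flatness varieties.

\begin{examp}\label{ex:flat}\rm
Let $d=2$ and let $S$ be trivial. Take a joint $z$ and six lines $L_1,\ldots,L_6$, indexed by the vertices of $K_{3,3}$. For each edge $\{i,j\}$ of $K_{3,3}$ take three lines through $z$, called rays. Place joints where these rays meet $L_i$ and $L_j$. On each of $L_i$ and $L_j$, join the second of the three joints to the other two. This gives $55$ joints and $36$ bars, restricted only by collinearities. The Zariski closure $A$ of these configurations is a projective family. We show that $\mu^0(A)\geq3$ and $\mu^*(A)=2$.

In both geometries we may hold $z$ at the origin, leaving one trivial degree of freedom. Write $L_i=\{y:n_i\cdot y=1\}$. The ray with direction $w$ meets it at $w/(n_i\cdot w)$.

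In $\E^2$, put $\nu_i=n_i/\|n_i\|^{1/2}$. The distance along $L_i$ between the rays $w$ and $w'$ is
\[
\frac{|\det(w,w')|}{|\nu_i\cdot w|\,|\nu_i\cdot w'|}.
\]
This is unchanged if we apply $h\in SL_2(\R)$ to $\nu_i$ and $h^{-T}$ to the rays. Replace $\nu_i$ by $th\nu_i$ on one side of $K_{3,3}$ and by $t^{-1}h\nu_i$ on the other. For each edge, $\det(\nu_i,\nu_j)$ is preserved, so the pair $(\nu_i,\nu_j)$ has been moved by a single $h_{ij}\in SL_2(\R)$. Moving its three rays by $h_{ij}^{-T}$ preserves all bar lengths. There are four parameters $(t,h)$, so $\mu^0\geq3$. (The extra parameter reflects the dependence of $K_{3,3}$ in Kalai's hyperconnectivity matroid \cite{Kal}.)

In $\Sp^2$, the joint has direction $(w,n_i\cdot w)$. Distances along $L_i$ are thus angles between rays, measured with the form $Q_i=I+n_in_i^T$. Positive definite binary forms up to scale make up a hyperbolic plane, with $PSL_2(\R)$ as its group of direct isometries, and $n_i\mapsto[Q_i]$ is a local diffeomorphism for $n_i\neq0$. A small motion of the three rays of $\{i,j\}$ is given by a unique $h_{ij}\in PSL_2(\R)$. Locally, two angles among three rays determine a form up to scale. So the four bars belonging to $\{i,j\}$ keep their lengths exactly when $h_{ij}$ carries the old pair $([Q_i],[Q_j])$ to the new one. The motions of our framework thus correspond bijectively to those of a generic realization of $K_{3,3}$ in $\Hy^2$. This is infinitesimally rigid, as it is in $\E^2$. There are three parameters, so $\mu^*=2$.

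After adding two suitable bars, a generic member of $A$ flexes within $A$ in $\E^2$, but not in $\Sp^2$ or $\Hy^2$. $\square$
\end{examp}

\subsection{Transfer at non-regular points}

We now allow all symmetry-preserving flexes.

\begin{theorem}[Transfer outside codimension two]\label{thm:main}
Let $C$ and $C'$ be metrics. There is an algebraic set $Z\subset P$ of codimension at least two, containing no $S$-regular framework, such that the following hold for every framework $(G,p)$ with $p\notin Z$ admissible for both metrics.
\begin{enumerate}
\item[(i)] If $S$ fixes a non-zero vector, then $m_C(p)=m_{C'}(p)$;
\item[(ii)] for any $S$, if the metrics are both curved or both flat, then $m_C(p)=m_{C'}(p)$;
\item[(iii)] for any $S$, if $C$ is flat and $C'$ is curved, then $0\leq m_C(p)-m_{C'}(p)\leq1$.
\end{enumerate}
In cases (i) and (ii), $(G,p)$ is flexible for $C$ if and only if it is flexible for $C'$.
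\end{theorem}
\textbf{Proof.} The set $\mathcal N=\{p\in P:\dim K(p)>\tau+k_P\}$ is algebraic, invariant, and different from $P$. At admissible frameworks outside $\mathcal N$, the edge functions have locally constant rank, and both mobilities equal $k_P$.

Each component $A$ of $\mathcal N$ which has codimension one and contains a proper configuration is a projective family. Let $Z$ be the union of
\begin{itemize}
\item the components of $\mathcal N$ of codimension at least two;
\item the intersections of distinct components of $\mathcal N$;
\item for each $A$ as above, the points of $A$ which fail to be $A$-regular for $C$ or for $C'$.
\end{itemize}
This is an algebraic subset of $\mathcal N$ of codimension at least two in $P$.

Let $p\in\mathcal N\setminus Z$ be proper. Near $p$, the set $\mathcal N$ coincides with one such $A$. Let $X$ be the fibre of $f_C$ through $p$, in a small neighborhood of $p$. Then $X\cap A$ is a manifold of dimension $\tau+\mu_C(A)$, while $X\setminus A$ is empty or a manifold of dimension $\tau+k_P$. By (\ref{eq:r}),
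\[
\mu_C(A)\geq k_A-1\geq k_P .
\]
Hence $m_C(p)=\mu_C(A)$, and likewise $m_{C'}(p)=\mu_{C'}(A)$. All three claims now follow from Theorem~\ref{thm:family}, with $\codim A=1$. $\square$

\medskip
When $k_A=1$, the map $\Theta_p(C_0)$ tests whether the infinitesimal flex is transverse to the singular hypersurface. This is essentially Alexandrov's test for rigidity, which is studied in \cite{GHT}. The next example shows that the hypersurfaces covered by Theorem~\ref{thm:main} can consist of flexible frameworks.

\begin{examp}\rm
The graph $K_{4,6}$ is generically isostatic in $\E^3$ \cite{BR}. Let $A$ be the hypersurface, of dimension $29$, on which the joints $a_1,\ldots,a_4$ of the smaller part are coplanar (compare \cite{WWbip}). If $\lambda$ is an affine dependence of these joints, then $\sum_i\lambda_i\|a_i-b\|^2$ does not depend on $b$. The squared lengths thus form six points on an affine hyperplane of $\R^4$ with normal perpendicular to $(1,1,1,1)$. They depend on at most $3+18$ parameters, so $\mu^0(A)\geq29-21-6=2$. No framework in $A$ is regular. At its generic points, the flexes nevertheless transfer to $\Sp^3$ and $\Hy^3$. $\square$
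\end{examp}

The hypothesis on $S$ in Theorem~\ref{thm:main}(i) cannot be dropped.

\begin{examp}\label{ex:cardan}\rm
Let $S=\mathcal C_{3v}$ be the dihedral group of order six acting on $\R^2=\mathbb C$, and let $\zeta$ be a primitive cube root of unity. Place nine joints $a_i\zeta^l$ on the mirrors, with $a_1,a_2,a_3$ real, distinct and non-zero. Join $a_i\zeta^l$ to $a_j\zeta^{l'}$ whenever $i\neq j$ and $l\neq l'$. Here $P=\R^3$ and $\delta=\tau=0$.

The three squared Euclidean lengths are $a_i^2+a_ia_j+a_j^2$. Their Jacobian determinant is
\[
\pm6(a_1+a_2+a_3)(a_1a_2+a_2a_3+a_3a_1).
\]
On the plane $A$ given by $a_1+a_2+a_3=0$, all three equal $\frac12(a_1^2+a_2^2+a_3^2)$. So every framework in $A$ is flexible in $\E^2$. This is a form of the classical Cardan motion.

At such a framework, $K(p)$ is spanned by the element with entries $(v_i,0,-a_iv_i)$ at the joints $a_i$, where $v=(a_2-a_3,a_3-a_1,a_1-a_2)$. Its image under $\Theta_p(C_\kappa)$ is measured by
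\[
\sum_i(1+\kappa a_i^2)v_i=-\kappa(a_1-a_2)(a_2-a_3)(a_3-a_1).
\]
For $\kappa\neq0$, the restriction of $f_{C_\kappa}$ to $A$ is therefore an immersion at $p$. Nearby points outside $A$ have $k=0$, since $a_1a_2+a_2a_3+a_3a_1<0$ at $p$. Hence $m_{C_\kappa}(p)=0$, and the transfer out of $\E^2$ fails on a hypersurface. $\square$
\end{examp}

\subsection{A single infinitesimal flex}

With only one infinitesimal flex, there is a transfer result which needs no genericity.

\begin{prop}\label{prop:one}
Let $k(p)=1$. Among the metrics for which $p$ is admissible, those for which $(G,p)$ is flexible are the common zeros of a set of polynomials. In particular, if $(G,p)$ is flexible for infinitely many $C_\kappa$, then it is flexible for every admissible $C_\kappa$, including $C_0$.
\end{prop}
\textbf{Proof.} Restricting $u$ to a linear complement of $K_0(p)$ in $U$ gives a slice transversal to the congruent configurations, for every $C$. On this complement, the linear parts of (\ref{eq:cone}) have a one-dimensional kernel. Choose a maximal set of equations with independent linear parts, and solve it by graded series in one variable. The other equations become graded series in that variable. There is a flex exactly when they all vanish identically, and their coefficients are polynomials in $C$. $\square$

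\section{When finite flexes do not transfer}

By the Tarski--Seidenberg theorem, the metrics for which a given framework is flexible form a semialgebraic set. This set is closed under multiplication by non-zero scalars. We show that, with two infinitesimal flexes, there is no other restriction.

\begin{theorem}[Universality]\label{thm:univ}
Let $S$ be any point group in dimension $d\geq2$. Let $\Sigma$ be a semialgebraic set of metrics which is closed under multiplication by non-zero scalars. Then there is an $S$-symmetric framework $(G,p)$ in the open unit ball, with $k(p)=2$, such that for every metric $C$ for which $p$ is admissible,
\[
(G,p)\text{ is flexible for }C\quad\Longleftrightarrow\quad C\in\Sigma .
\]
\end{theorem}

We first build linkages which compute any graded polynomial to any given order. We then find a graded polynomial whose zeros detect $\Sigma$, even after a perturbation of high order.

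\subsection{Linkages for all metrics}

In this subsection there is no symmetry, and $C$ is any symmetric matrix. Fix an open ball $\Omega\subset\R^d$. Each new joint is placed at an unused point of $\Omega$, and we name joints by their positions. We start with a \emph{base}, a complete graph on $d+1$ affinely independent joints. We set $u=0$ on the base, and consider the solutions near $0$ of the remaining cone equations.

To \emph{attach} a new joint $y$ is to join it to $d$ old joints which, together with $y$, are affinely independent. The $d+1$ new equations have invertible linear part in $u_y$. So they determine $u_y$ as a graded series in the variables of its neighbors. A joint attached to the base is an \emph{anchor}, and has $u=0$. Any unused point can be made an anchor.

A \emph{slider} is a joint $y$ joined to $d-1$ anchors which, together with $y$, span a hyperplane of $\R^d$. It may have further bars. Let this hyperplane be $\{z:\xi\cdot\bar z=0\}$. Choose $\eta$ with $\eta\cdot\bar y=1$ and $\eta\cdot\bar a=0$ for these anchors $a$. The equations $u_y\cdot\bar a=0$ give $u_y=t\xi+t'\eta$, and $E_{yy}=0$ then gives a graded series
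\begin{equation}\label{eq:slider}
u_y=t\xi-\tfrac12t^2(\xi^TC\xi)\eta+\cdots .
\end{equation}
We call $t$ the \emph{signal} of the slider. As $\xi$ can be rescaled, a non-zero multiple of a signal is a signal.

\begin{defin}\rm
A \emph{linkage with inputs} $x=(x_1,\ldots,x_r)$ is a framework containing the base, whose equations have independent linear parts, together with signals $x_1,\ldots,x_r$ which are coordinates on the common kernel of these linear parts.
\end{defin}

In a linkage, the solutions are parametrized by $x$, and all $u_y$ and all signals are graded series in $x$. An \emph{extension} is a larger linkage with the same inputs and the same series at the old joints. Attaching a joint gives an extension. Adding a slider with no further bars creates a new input. We need two more operations.

\begin{description}
\item[Reading.] To read a joint $z$ at an unused point $y$, make $y$ a slider on new anchors, with $\xi\cdot\bar z=-1$, and add the bar $\{y,z\}$. This attaches $y$. The equation $E_{yz}=0$ says that $u_z\cdot\bar y=t(1+\cdots)$, where the omitted terms vanish at $x=0$. So the new signal has the same lowest-order term as $u_z\cdot\bar y$. Reading an anchor gives the signal $0$.
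\item[Pinning.] To pin a slider $y$, join it to a base joint $b$ with $\xi\cdot\bar b\neq0$. The new equation is $t(\xi\cdot\bar b+\cdots)=0$, which is equivalent to $t=0$.
\end{description}

\begin{lemma}\label{lem:add}
Given signals $t_1,\ldots,t_s$ and real numbers $c_1,\ldots,c_s$, some extension has a signal $\sum c_it_i+R(t_1,\ldots,t_s)$, where $R$ is graded of order at least two.
\end{lemma}
\textbf{Proof.} By iteration it suffices to treat two distinct sliders $y_1,y_2$, with normals $\xi_1,\xi_2$ and with $(c_1,c_2)\neq0$. Choose $z$ off the line $y_1y_2$, with $\xi_1\cdot\bar z\neq0$ and $\xi_2\cdot\bar z\neq0$. Attach $z$ to $y_1$, $y_2$ and $d-2$ new anchors. Then $u_z=t_1\alpha_1+t_2\alpha_2+\cdots$ is a graded series in $t_1,t_2$, with
\[
\alpha_i\cdot\bar z=0,\qquad\alpha_i\cdot\bar y_i=-\xi_i\cdot\bar z\neq0,\qquad\alpha_1\cdot\bar y_2=\alpha_2\cdot\bar y_1=0 .
\]
The affine map $y\mapsto(\alpha_1\cdot\bar y,\alpha_2\cdot\bar y)$ is thus onto $\R^2$ and vanishes at $z$. Choose an unused $y$ near $z$ at which its value is $\varepsilon(c_1,c_2)$, with $\varepsilon\neq0$. Read $z$ at $y$, and divide the signal by $\varepsilon$. $\square$

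\begin{lemma}\label{lem:sub}
Suppose that a linkage with inputs $(x,t)$ has a signal $T(x)+O(j+1)$, where $T$ is homogeneous of degree $j\geq2$. By adding joints and bars, we obtain a linkage with inputs $x$ in which $t=T(x)+O(j+1)$.
\end{lemma}
\textbf{Proof.} Call the given signal $t'$. Lemma~\ref{lem:add} gives a signal $t-t'+R(t,t')$, whose linear part in the inputs is $t$. Pinning it gives a linkage with inputs $x$. Solving $t-t'+R(t,t')=0$ shows that $t-t'$ is divisible by $t'^2$, which has order at least $2j\geq j+1$. $\square$

\begin{prop}\label{prop:jet}
Given a linkage with inputs $x$, a graded polynomial $F(x;C)$ and $N\geq2$, some extension has a signal $F+O(N+1)$.
\end{prop}
\textbf{Proof.} Write $F_j$ for the part of $F$ of degree $j$. We use induction on $N$, for all linkages simultaneously.

Let $N=2$. For a non-zero linear form $\ell(x)$, Lemma~\ref{lem:add} gives a slider $z$ with signal $\ell+O(2)$. Take any hyperplane which meets $\Omega$ and misses $z$, and let $\xi$ be its normal. Choose an unused point $y$ in it, off the hyperplane of the slider $z$. Read $z$ at $y$, with the new anchors in the chosen hyperplane. The signal of $y$ is a non-zero multiple of $\ell+O(2)$. Next read $y$ at an unused point $y'$ of the same hyperplane, with $\eta\cdot\bar y'\neq0$. Since $\xi\cdot\bar y'=0$, equation (\ref{eq:slider}) shows that after rescaling we have a signal
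\[
(\xi^TC\xi)\,\ell(x)^2+O(3).
\]
The normals $\xi$ available here form an open set, up to scale. These leading terms therefore span all homogeneous graded polynomials $T$ of degree two. By Lemma~\ref{lem:add}, for each such $T$ some extension has a signal $T+O(3)$.

Now add an input $t$. Lemma~\ref{lem:add} gives a signal $F_1(x)+t+R(x,t)+O(3)$, with $R$ homogeneous of degree two. Use Lemma~\ref{lem:sub} to impose $t=F_2(x)-R(x,0)+O(3)$. The signal becomes $F+O(3)$.

Suppose that the result holds for some $N\geq2$. Add an input $t_{abl}$ for each entry $C_{ab}$ of $C$ and each $x_l$. By induction there is a signal
\[
F_1(x)+\cdots+F_N(x)+\sum C_{ab}\,x_l\,t_{abl}+R(x,t)+O(N+2),
\]
with $R$ homogeneous of degree $N+1$. Every monomial of $F_{N+1}(x)-R(x,0)$ is divisible by some $C_{ab}x_l$. So we can write
\[
F_{N+1}(x)-R(x,0)=\sum C_{ab}\,x_l\,T_{abl}(x),
\]
with each $T_{abl}$ graded and homogeneous of degree $N$. By induction and Lemma~\ref{lem:sub}, we can impose $t_{abl}=T_{abl}+O(N+1)$, one input at a time. Then $R(x,t)-R(x,0)$ has order at least $2N\geq N+2$, so the signal becomes $F+O(N+2)$. The series at the original joints depend only on $x$, and have not changed. $\square$

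\subsection{Prescribing the flexible metrics}

The next lemma encodes several inequalities in one equation, in the spirit of Motzkin's theorem on projections of hypersurfaces \cite{Mot}. We write $\rho=\sqrt{x^2+y^2}$ for real variables $x,y$.

\begin{lemma}\label{lem:curve}
Let $\Sigma$ be a semialgebraic set of non-zero symmetric matrices, closed under multiplication by non-zero scalars. There are a graded polynomial $F(x,y;C)$ without linear part and an integer $N\geq2$ with the following property. For every $C\neq0$ and every real analytic germ $\widetilde F=F(\,\cdot\,;C)+O(N+1)$, the origin is a non-isolated zero of $\widetilde F$ if and only if $C\in\Sigma$.
\end{lemma}
\textbf{Proof.} Graded polynomials satisfy $F(\lambda x,\lambda y;C/\lambda)=\lambda F(x,y;C)$. So it suffices to consider $C$ with Frobenius norm $\|C\|=1$. The image of $\Sigma$ under $C\mapsto C\otimes C$ is semialgebraic. Hence on the unit sphere $\Sigma=\Sigma_1\cup\cdots\cup\Sigma_H$, where $\Sigma_h$ is defined by $s$ conditions, the $j$th of which is $g_{hj}>0$ or $g_{hj}\geq0$ for an even polynomial $g_{hj}(C)$. We may take $H,s\geq1$. Put
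\[
a_{hj}=x^{4j}\big(g_{hj}(C)\mp x^2\big),
\]
with the minus sign for a strict inequality and the plus sign for a weak one. For fixed $C$, the polynomial $a_{hj}$ has a square root $b_{hj}(x)$ which is a convergent series of order $2j$ or $2j+1$. This series is real if the condition holds, and purely imaginary if it fails. Define
\[
\Pi=\prod_{h=1}^H\ \prod_{\varepsilon\in\{\pm1\}^s}\Big(y-hx-\sum_{j=1}^s\varepsilon_jb_{hj}(x)\Big).
\]
The inner product over $\varepsilon$ is a real polynomial in $(y-hx)^2$ and the $a_{hj}$. So $\Pi$ is a real polynomial in $x,y,C$, even in $(x,y)$ and even in $C$. It has $J=H2^s$ factors $y-\varphi(x)$. For fixed $h$ the $b_{hj}$ have distinct orders, so any two of the series $\varphi$ differ in order at most $2s+1$. Below, $c$ denotes positive constants which may depend on $C$.

If $C\notin\Sigma$, then for each $h$ some $b_{hj}$ is imaginary. So each $\varphi$ has an imaginary part of order at most $2s+1$. Considering the cases $|y|\leq(H+1)|x|$ and $|y|>(H+1)|x|$, we obtain $|y-\varphi(x)|\geq c\rho^{2s+1}$ for small $\rho$. Thus $|\Pi|\geq c\rho^{(2s+1)J}$.

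If $C\in\Sigma$, then some $\varphi_0$ is real. Consider the two curves $y=\varphi_0(x)\pm x^{2s+2}$, for small $x>0$. The factor $y-\varphi_0$ has opposite signs on them, while every other factor has the same leading term on both. So $\Pi$ has opposite signs on the two curves, and $|\Pi|\geq c\rho^{(2s+2)J}$ there.

It remains to make the polynomial graded. List the entries of $C$ as $c_1,\ldots,c_L$, and put $\sigma=\sum_lc_l\rho^{2l}$. For fixed $C\neq0$ and small $\rho>0$, this has constant sign and $|\sigma|\geq c\rho^{2L}$. For large $M$, every monomial of $\rho^{2M}\sigma\Pi$ has an even degree $i$ in $(x,y)$ and an odd degree $i'<i$ in $C$. Multiply each such monomial by the polynomial $\|C\|^{i-1-i'}$. The result $F$ is graded, and equals $\rho^{2M}\sigma\Pi$ when $\|C\|=1$.

Take $N=2M+2L+(2s+2)J$. If $C\notin\Sigma$, then $\widetilde F$ has no zero with small $\rho>0$. If $C\in\Sigma$, then $\widetilde F$ has opposite signs on the two curves, and so it has a zero between them for every small $x>0$. $\square$

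\medskip\noindent
\textbf{Proof of Theorem~\ref{thm:univ}.} Choose $\Omega$ inside the unit ball, with pairwise disjoint images under $S$. Take $F$ and $N$ from Lemma~\ref{lem:curve}. Starting with two inputs $x,y$, use Proposition~\ref{prop:jet} to obtain a signal $\widetilde F=F+O(N+1)$, and pin it. For every $C$, the solutions of the cone equations near $0$ now correspond to the zeros of $\widetilde F$. Since $\widetilde F$ has no linear part, the kernel of the linear parts still has dimension two.

Let $(G,p)$ consist of the images of this framework under $S$, with a complete graph on the union of their bases. Modulo trivial motions, every finite or infinitesimal motion fixes this complete graph. A symmetric motion is then determined by an arbitrary motion of the copy in $\Omega$ which fixes its base. So $k(p)=2$. By Proposition~\ref{prop:cone}, $(G,p)$ is flexible for $C$ exactly when the origin is a non-isolated zero of $\widetilde F$, that is, when $C\in\Sigma$. $\square$

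\begin{cor}\label{cor:patterns}
In every dimension $d\geq2$, with $S$ trivial, there are frameworks with each of the following properties.
\begin{enumerate}
\item[(i)] Every projective image in $\E^d$ is flexible, and every cone in $\E^{d+1}$ with cone joint outside $\E^d$ is rigid;
\item[(ii)] every such projective image is rigid, and every such cone is flexible;
\item[(iii)] the curvatures $\kappa\geq-1$ for which the framework is flexible form any prescribed finite union of points and intervals.
\end{enumerate}
\end{cor}
\textbf{Proof.} Take for $\Sigma$ the flat metrics, the curved metrics, and the non-zero multiples of the prescribed $C_\kappa$, respectively. $\square$

\subsection{Codimension two is optimal}

\begin{theorem}\label{thm:optimal}
Let $S$ be any point group in dimension $d\geq2$, and let $C,C'$ be metrics which are not proportional. For some graph $G$ there is a submanifold of $P$, of codimension exactly two, consisting of frameworks which are flexible for $C$ and rigid for $C'$.
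\end{theorem}
\textbf{Proof.} Choose linear forms $\ell,\ell'$ on the symmetric matrices with $\ell(C)=\ell(C')=\ell'(C')=1$ and $\ell'(C)=-1$. Carry out the construction in the proof of Theorem~\ref{thm:univ} with $F=\ell x^2+\ell'y^2$ and $N=2$, choosing $\Omega$ to be admissible for both metrics. Let $G^-$ be $G$ without the orbit of the last pinning bar.

For all $q$ near $p$, the framework $(G^-,q)$ has exactly two independent infinitesimal flexes. Indeed, the complete graph on the bases stays infinitesimally rigid, and the remaining linear equations stay independent. Fix one of the two metrics. By the constant rank theorem, the configurations near $p$, modulo congruence, have coordinates $(z,x,y)$ in which the fibres of the edge function of $G^-$ are given by fixing $z$. The remaining orbit of bars contributes one function $\lambda(z,x,y)$ to the edge function of $G$.

On the fibre through $p$, the function $\lambda$ has a non-degenerate critical point at $p$. It has type $x^2-y^2$ for $C$ and type $\pm(x^2+y^2)$ for $C'$. By the implicit function theorem, the equations $\partial_x\lambda=\partial_y\lambda=0$ define a submanifold $Y$ of codimension two near $p$, along which this type is constant. Near $p$ we have $Y=\{q:k(q)=2\}$, so $Y$ is the same for both metrics. By the Morse lemma, every $q\in Y$ is flexible for $C$ and rigid for $C'$. $\square$

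\section{Further discussion}

\subsection{Groups without a fixed vector}

Theorems~\ref{thm:main} and \ref{thm:optimal} give the optimal codimension for every transfer between the metrics considered here, with one exception. This is the transfer from a flat metric to a curved one when $\delta=0$. There the answer is one or two, and Example~\ref{ex:cardan} shows that it is one for $\mathcal C_{3v}$. We have not determined it for every such group. The rotation groups of the plane are a natural next case.

\subsection{Flatness}

Without symmetry, Theorem~\ref{thm:family} gives the full generic transfer within every flatness variety of codimension at most $d$. By Proposition~\ref{prop:sharp}, this range cannot be extended for general projective families. The flatness variety of Example~\ref{ex:flat} has much larger codimension. It would be interesting to know which patterns of collinear and coplanar joints allow additional Euclidean motions.

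\begin{thebibliography}{99}

\bibitem{AR} L. Asimow and B. Roth, \emph{The rigidity of graphs}, Trans. Amer. Math. Soc. 245 (1978).

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BR} E. Bolker and B. Roth, \emph{When is a bipartite graph a rigid framework?}, Pacific J. Math. 90 (1980).

\bibitem{CNSW} K. Clinch, A. Nixon, B. Schulze and W. Whiteley, \emph{Pairing symmetries for Euclidean and spherical frameworks}, Discrete Comput. Geom. 64 (2020); arXiv:1906.00578.

\bibitem{CGT} R. Connelly, S. J. Gortler and L. Theran, \emph{Affine rigidity and conics at infinity}, arXiv:1605.07911.

\bibitem{CW} R. Connelly and W. Whiteley, \emph{Global rigidity: the effect of coning}, Discrete Comput. Geom. 43 (2010).

\bibitem{DG} S. Dewar and G. Grasegger, \emph{The number of realisations of a rigid graph in Euclidean and spherical geometries}, arXiv:2309.16416.

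\bibitem{EJNSTW} Y. Eftekhari, B. Jackson, A. Nixon, B. Schulze, S. Tanigawa and W. Whiteley, \emph{Point-hyperplane frameworks, slider joints, and rigidity preserving projective transformations}, J. Combin. Theory Ser. B 135 (2019).

\bibitem{GHT} S. J. Gortler, M. Holmes-Cerfon and L. Theran, \emph{Transverse rigidity is prestress stability}, arXiv:2106.04485.

\bibitem{GT} S. J. Gortler and D. P. Thurston, \emph{Generic global rigidity in complex and pseudo-Euclidean spaces}, in: Rigidity and Symmetry, Springer, 2014.

\bibitem{Izm} I. Izmestiev, \emph{Projective background of the infinitesimal rigidity of frameworks}, Geom. Dedicata 140 (2009); arXiv:0804.2694.

\bibitem{Kal} G. Kalai, \emph{Hyperconnectivity of graphs}, Graphs Combin. 1 (1985).

\bibitem{KM} M. Kapovich and J. J. Millson, \emph{Universality theorems for configuration spaces of planar linkages}, Topology 41 (2002).

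\bibitem{Kou} M. Kourganoff, \emph{Universality theorems for linkages in homogeneous surfaces}, Geom. Dedicata 185 (2016).

\bibitem{Mot} T. S. Motzkin, \emph{The real solution set of a system of algebraic inequalities is the projection of a hypersurface in one more dimension}, in: Inequalities II, Academic Press, 1970.

\bibitem{Pog} A. V. Pogorelov, \emph{Extrinsic Geometry of Convex Surfaces}, Amer. Math. Soc., 1973.

\bibitem{SalWW} F. V. Saliola and W. Whiteley, \emph{Some notes on the equivalence of first-order rigidity in various geometries}, arXiv:0709.3354.

\bibitem{Sch} B. Schulze, \emph{Symmetry as a sufficient condition for a finite flex}, SIAM J. Discrete Math. 24 (2010).

\bibitem{SW} B. Schulze and W. Whiteley, \emph{Coning, symmetry and spherical frameworks}, Discrete Comput. Geom. 48 (2012). Theorem numbers refer to arXiv:1108.2174.

\bibitem{WWcones} W. Whiteley, \emph{Cones, infinity and one-story buildings}, Structural Topology 8 (1983).

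\bibitem{WWbip} W. Whiteley, \emph{Infinitesimal motions of a bipartite framework}, Pacific J. Math. 110 (1984).

\end{thebibliography}

\end{document}
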